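\documentclass[oneside]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[textheight=235mm,textwidth=160mm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Pol}{\mathcal{P}}
\newcommand{\Dc}{\overline{D}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bM}{\mathbf{M}}
\DeclareMathOperator{\capa}{cap}
\DeclareMathOperator{\dist}{dist}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\begin{document}

\title[Markov's inequality via D-optimal designs]{Markov's inequality on arbitrary planar compact sets via D-optimal designs and harmonic measure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the Markov factors of an arbitrary infinite compact set in the complex plane, up to an absolute factor in the degree, from the harmonic measure of its neighborhoods. As a consequence, Markov's inequality with exponent $r$ is equivalent to H\"older continuity of the Green function with exponent exactly $1/r$. This settles the sharp form of Ple\'sniak's problem in the plane. The proof combines the optimality certificate of a D-optimal design with the minimum principle for potentials.
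\end{abstract}

\maketitle

\section{Introduction}

\subsection{Markov factors and Green functions}
Let $K\subset\C$ be an infinite compact set, let $\Pol_n$ be the space of complex polynomials of degree at most $n$, and write $\|p\|_K:=\max_K|p|$. The \textit{Markov factors} of $K$ are the numbers
\begin{equation}\label{eq:Mn}
M_n:=\max\{\|p'\|_K\ :\ p\in\Pol_n,\ \|p\|_K\le 1\},\qquad n\geq1.
\end{equation}
For instance, $M_n=n$ on the unit disc and $M_n=n^2$ on $[-1,1]$. One says that $K$ satisfies \textit{Markov's inequality with exponent} $r\geq 1$ if, for some constant $M$,
\begin{equation}\label{eq:markov}
M_n\le M\,n^r,\qquad n\geq1.
\end{equation}

The standard way to bound $M_n$ uses the Green function $g_K$ with pole at infinity, whose definition is recalled in Section~\ref{sec:prelim}. Put
\[
K_t:=\{z\in\C:\dist(z,K)\le t\},\qquad \omega(t):=\sup_{K_t}g_K,\qquad t>0.
\]
Every $p\in\Pol_n$ satisfies $\|p\|_{K_t}\le e^{n\omega(t)}\|p\|_K$, so Cauchy's estimate gives
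\begin{equation}\label{eq:easy}
M_n\le t^{-1}e^{n\omega(t)},\qquad t>0.
\end{equation}
Taking $t=n^{-r}$, we see that the H\"older condition
\begin{equation}\label{eq:holder}
\omega(t)=O(t^{1/r}),\qquad t\to0,
\end{equation}
implies \eqref{eq:markov}. The opposite direction is harder. The Green function reflects polynomials of arbitrarily high degree, and from it one has to produce a polynomial of \textit{prescribed} degree with a large derivative.

We consider two questions. Does \eqref{eq:markov} imply \eqref{eq:holder} with the same $r$? And what governs the growth of $M_n$ on a general compact set, where $g_K$ may be discontinuous or infinite and \eqref{eq:easy} says little or nothing?

\subsection{State of the art}
Markov factors are well understood on sets with some structure. Pommerenke~\cite{Pom59} proved $M_n=O(n^2)$ on every continuum, and the survey \cite{KNT21} presents sharp asymptotics on systems of intervals and smooth curves. Cantor sets are treated in \cite{BV93,Tot95,Gon14}, and subsets of the real line with density conditions in \cite{EKS00}.

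Interest in \eqref{eq:markov} for general sets comes in part from its link with the extension of smooth functions, see Ple\'sniak \cite{Ple90}. Ple\'sniak also raised the problem of whether \eqref{eq:markov} forces $g_K$ to be H\"older continuous with \textit{some} exponent; see \cite{BC11,BP26} for the history. For a long time only weaker conclusions were available. Bia{\l}as-Cie\.z \cite{BC98} showed that planar sets satisfying \eqref{eq:markov} are not polar, and Bia{\l}as-Cie\.z and Eggink \cite{BE08} showed that they are regular if they lie on the real line. Baran and Bia{\l}as-Cie\.z \cite{BB14} proved that \eqref{eq:holder} is equivalent to an inequality of V.~Markov type for the derivatives of all orders, which is formally stronger than \eqref{eq:markov}. Very recently, Bia{\l}as-Cie\.z and Pierzcha{\l}a \cite{BP26} solved Ple\'sniak's problem in every dimension: a compact set satisfies Markov's inequality if and only if its Green function is H\"older continuous. The equivalence of \eqref{eq:markov} and \eqref{eq:holder} with the \textit{same} exponent is due to To\'okos and Totik \cite{TT05} for $r=1$. For $r>1$ it was, to our knowledge, known only for special classes of sets, and no two-sided potential-theoretic description of the Markov factors covered all compact sets.

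Our tool comes from the theory of optimal design. By the theorem of Kiefer and Wolfowitz \cite{KW60}, a design that maximizes the determinant of the information matrix carries a certificate of optimality. De~Castro, Gamboa, Henrion, Hess and Lasserre \cite{DGHHL17} express this certificate through the Christoffel polynomial, which is bounded on the whole design space and attains its bound at the design points. They use it to locate these points. We use the certificate of an exact design in the same spirit, to show that design points must appear wherever harmonic measure concentrates.

\subsection{Contribution}
We answer both questions in the plane. Theorem~\ref{th-main} applies to every infinite compact set and every $\delta>0$. It says that the first degree at which $M_n$ exceeds $1/\delta$ is, within absolute factors, the reciprocal of the largest mass that the equilibrium measure of $K_\delta$ gives to a disc of radius $3\delta$ centered on $K$. The set may be disconnected, irregular or polar, and no growth condition is imposed on $M_n$. From this, Theorem~\ref{th-green} derives
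\[
\sup_{n\geq1}\frac{\log^+(tM_n)}{n}\ \le\ \omega(t)\ \le\ C_0\sum_{n\geq1}\frac{\log^+(tM_n)}{n(n+1)}
\]
with an absolute constant $C_0$. Theorem~\ref{th-holder} then shows that \eqref{eq:markov} and \eqref{eq:holder} are equivalent for every $r\geq1$, with no loss in the exponent and no logarithmic factor. In the plane, the inequalities of A.~Markov and V.~Markov are therefore equivalent with the same exponent. The proofs do not use \cite{BP26}. They are specific to one complex variable, and we make no claim in higher dimension.

Several ingredients are classical. Exact D-optimal designs are Fekete points \cite{Fek23}. Their separation by means of Markov's inequality, and the comparison of their node polynomial with the equilibrium potential, are standard, see \cite{KP68,ST97}. The passage to neighborhoods of radius $1/M_n$ goes back at least to \cite{Ple90}. Using part of the Riesz mass of a weight to gain localization is familiar from the theory of weighted spaces of entire functions, see e.g.\ \cite{MMO03}. The new step is Theorem~\ref{th-design}, which combines these ideas so that the diameter of $K$ drops out of the estimate. We have not tried to optimize the numerical constants.

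\subsection{Outline of the paper}
Section~\ref{sec:prelim} fixes notation and recalls the potential theory that we need. In Section~\ref{sec:design} we introduce exact D-optimal designs and draw local consequences from their certificate. Section~\ref{sec:main} compares these designs with harmonic measure and determines the Markov factors. The Green function of $K$ itself is recovered in Section~\ref{sec:green}. Section~\ref{sec:examples} contains three examples.

\section{Polynomials and potentials}\label{sec:prelim}

Throughout the paper, $K\subset\C$ is an infinite compact set and $\Dc(x,t)$ is the closed disc with center $x$ and radius $t$. We write $a\asymp b$ when $a/b$ is bounded above and below by positive constants. The facts from potential theory used here can be found in \cite{Ran95,ST97}.

\subsection{The critical degree}
The sequence $(M_n)$ is finite and nondecreasing. Testing \eqref{eq:Mn} on $z^n$ shows that it tends to infinity. It will be convenient to work with its inverse.

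\begin{defn}
The \textit{critical degree} of $K$ at scale $\delta>0$ is
\[
N(\delta):=\min\{n\geq1\ :\ \delta M_n>1\}.
\]
\end{defn}

The function $N$ is nonincreasing, and it determines the Markov factors because
\begin{equation}\label{eq:inverse}
n\geq N(\delta)\quad\Longleftrightarrow\quad \delta M_n>1.
\end{equation}

\subsection{The Green function and the equilibrium measure}
For an infinite compact set $E\subset\C$, define
\[
g_E(z):=\sup\Big\{\frac1n\log|p(z)|\ :\ n\geq1,\ p\in\Pol_n,\ \|p\|_E\le1\Big\}\in[0,\infty].
\]
This function vanishes on $E$ and decreases when $E$ grows. By definition,
\begin{equation}\label{eq:BW}
|p(z)|\le e^{n g_E(z)}\|p\|_E,\qquad p\in\Pol_n,\ z\in\C.
\end{equation}
Applying \eqref{eq:BW} on $K$ to the translate $p(\cdot+h)$, whose norm on $K$ is at most $e^{n\omega(|h|)}\|p\|_K$, gives
\begin{equation}\label{eq:blocki}
g_K(z+h)\le g_K(z)+\omega(|h|),\qquad z,h\in\C.
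\end{equation}
This observation is due to B{\l}ocki, see \cite{Sic97}. It shows that $\omega$ is the modulus of continuity of $g_K$, and that $\omega(2t)\le2\omega(t)$.

The set $E$ is called \textit{regular} if $g_E$ is finite and continuous on $\C$. This is the case whenever each connected component of $E$ has more than one point. For a finite positive measure $\sigma$ with compact support, let
\[
U^\sigma(z):=\int\log|z-\xi|\,d\sigma(\xi).
\]
The function $U^\sigma$ is subharmonic on $\C$ and equals $\sigma(\C)\log|z|+o(1)$ at infinity. If $E$ is regular, then it has positive capacity and
\begin{equation}\label{eq:potential}
g_E=U^{\nu_E}-\log\capa E\qquad\text{on }\C.
\end{equation}
Here $\nu_E$ is the \textit{equilibrium measure} of $E$, or harmonic measure at infinity. It is a probability measure supported on $\partial E$.

Let $E$ be regular and let $x\in E$. By \eqref{eq:potential} and $g_E(x)=0$, the mean of $g_E$ over the circle $|z-x|=t$ is
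\begin{equation}\label{eq:mean}
m_E(x,t)=\int\log^+\frac{t}{|\xi-x|}\,d\nu_E(\xi)=\int_0^t\nu_E(\Dc(x,s))\,\frac{ds}{s}.
\end{equation}
Since $g_E$ is nonnegative and subharmonic, the Poisson inequality gives
\begin{equation}\label{eq:poisson}
g_E(z)\le\frac{3+2}{3-2}\,m_E(x,3t)=5\,m_E(x,3t),\qquad |z-x|\le2t.
\end{equation}

\subsection{Neighborhoods of the set}
Whatever $K$ is, its neighborhood $K_\delta$ is a union of discs and hence regular. We measure the concentration of its equilibrium measure in two ways:
\begin{equation}\label{eq:gamma}
\Theta(\delta):=\sup_{x\in K}\nu_{K_\delta}\big(\Dc(x,3\delta)\big),\qquad
\gamma(\delta):=\max_{K_{2\delta}}\,g_{K_\delta}.
\end{equation}
The values of $N$, $\Theta$ and $\gamma$ for the set $K$ at scale $\delta$ coincide with their values for the set $K/\delta$ at scale $1$. So in proofs we may take $\delta=1$.

\section{Exact D-optimal designs}\label{sec:design}

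\subsection{The design problem}
Fix $n\geq1$ and consider polynomial regression of degree $n$ on the design space $K$, with regressors $\bv(z):=(1,z,\dots,z^n)^T$. An \textit{exact design} with $n+1$ runs is a tuple $\zeta=(x_0,\dots,x_n)\in K^{n+1}$. Its information matrix is
\[
\bM(\zeta):=\frac1{n+1}\sum_{j=0}^n\bv(x_j)\bv(x_j)^*,
\]
and the design is \textit{D-optimal} if it solves
\begin{equation}\label{eq:design}
\max_{\zeta\in K^{n+1}}\ \log\det\bM(\zeta).
\end{equation}
We have $\det\bM(\zeta)=(n+1)^{-n-1}\prod_{i<j}|x_i-x_j|^2$. As $K$ is compact and infinite, the maximum is attained at distinct points. For each $n$ we fix one solution $\zeta^\star=(x_0,\dots,x_n)$.

\subsection{The Christoffel polynomial and the certificate}
Introduce the node polynomial and the Lagrange polynomials of $\zeta^\star$,
\begin{equation}\label{eq:lagrange}
F(z):=\prod_{i=0}^n(z-x_i),\qquad \ell_j(z):=\frac{F(z)}{(z-x_j)F'(x_j)},\quad j=0,\dots,n.
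\end{equation}
From $\bv(z)=\sum_j\ell_j(z)\bv(x_j)$ we obtain the Christoffel polynomial of the design as a sum of squares:
\[
\bv(z)^*\bM(\zeta^\star)^{-1}\bv(z)=\sum_{j=0}^n(n+1)|\ell_j(z)|^2.
\]
When one optimizes over all probability measures, the optimality conditions bound the Christoffel polynomial by $n+1$ on the design space, see \cite[Section 4]{DGHHL17}. For problem \eqref{eq:design} they give this bound for each square separately. Indeed, replacing $x_j$ by a point $z\in K$ multiplies $\det\bM(\zeta^\star)$ by $|\ell_j(z)|^2$. Optimality therefore yields the certificate
\begin{equation}\label{eq:certificate}
\|\ell_j\|_K=\ell_j(x_j)=1,\qquad j=0,\dots,n.
\end{equation}

\begin{defn}
The \textit{Markov factor of the design} $\zeta^\star$ is
\[
L_n:=\max_{0\le j\le n}\ \max_{1\le k\le n}\ \|\ell_j^{(k)}\|_K^{1/k}.
\]
\end{defn}

By \eqref{eq:certificate} and repeated use of \eqref{eq:Mn} we have $0<L_n\le M_n$. Passing from $K$ to $K/\delta$ maps D-optimal designs to D-optimal designs and multiplies $L_n$ by $\delta$.

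\subsection{Local geometry of the design}
The certificate controls the design at scale $1/L_n$.

\begin{lem}\label{lem-local}
Assume that $L_n\le1$. Then
\begin{enumerate}[label={\alph*)}]
\item $|\ell_j(x+h)|\le e^{|h|}$ for all $x\in K$, $h\in\C$ and $j=0,\dots,n$.
\item The discs $\Delta_j:=\Dc(x_j,1/3)$ are pairwise disjoint, and $|\ell_j|\geq1/2$ on $\Delta_j$.
\item Every closed disc of radius $10$ contains at most $55$ design points.
\end{enumerate}
\end{lem}

\begin{proof}
\begin{enumerate}[label={\alph*)}]
\item Taylor's formula at $x\in K$ gives
\begin{equation}\label{eq:taylor}
|\ell_j(x+h)-\ell_j(x)|\le\sum_{k\geq1}\frac{|h|^k}{k!}=e^{|h|}-1,
\end{equation}
and $|\ell_j(x)|\le1$ by \eqref{eq:certificate}.

\item Apply \eqref{eq:taylor} with $x=x_j$. On $\Delta_j$ we get $|\ell_j|\geq2-e^{1/3}>1/2$. For $i\neq j$ we have $\ell_j(x_i)=0$, so $|x_i-x_j|\geq\log2>2/3$.

\item Suppose that the disc contains $k\geq1$ design points, and let $x_i$ be one of them. Then $\ell_i(x_i)=1$ and $\ell_i$ has at least $k-1$ zeros in $\Dc(x_i,20)$. In Jensen's formula on the circle $|z-x_i|=20e$, each of these zeros contributes at least $1$. By a), the mean of $\log|\ell_i|$ on that circle is at most $20e$. Hence $k-1\le20e<55$.\qedhere
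\end{enumerate}
\end{proof}

\section{The Markov factors of an arbitrary set}\label{sec:main}

\subsection{Design points and harmonic measure}
The next theorem is the heart of the paper. We compare the node polynomial with the equilibrium potential of $K_\delta$, after removing from the first the design points near $x$, and from the second the mass near $x$. If the removed mass were much larger than the number of removed points, the minimum principle would contradict the certificate.

\begin{thm}\label{th-design}
Let $n\geq1$ and $\delta>0$ satisfy $\delta L_n\le1$. Let $x\in K$, and let $k$ be the number of points of $\zeta^\star$ in $\Dc(x,10\delta)$. Then
\[
(n+1)\,\nu_{K_\delta}\big(\Dc(x,3\delta)\big)\ \le\ 5(k+5)\ \le\ 300.
\]
\end{thm}

\begin{proof}
After scaling we have $\delta=1$ and $L_n\le1$, so Lemma~\ref{lem-local} applies and gives $k\le55$. This is the second inequality. Write $\nu:=\nu_{K_1}$ and split
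\[
(n+1)\nu=\sigma+\tau,\qquad \sigma:=(n+1)\,\nu|_{\Dc(x,3)},\qquad\theta:=\sigma(\C).
\]
We must show that $\theta\le5(k+5)$, and we may assume that $\theta>k$. Let $S:=\{i:|x_i-x|\le10\}$ and factor
\[
F=QG,\qquad Q(z):=\prod_{i\in S}(z-x_i),\qquad G(z):=\prod_{i\notin S}(z-x_i).
\]
Since $k<\theta\le n+1$, at least one index lies outside $S$.

\medskip
First, we apply the minimum principle. Consider
\[
b:=\log|G|-U^\tau\qquad\text{and}\qquad\Omega:=\C\setminus\bigcup_{j\notin S}\Delta_j.
\]
By Lemma~\ref{lem-local}~b), $\Omega$ is the complement of finitely many disjoint closed discs, so it is connected. It contains $x$. The polynomial $G$ has no zeros on $\overline\Omega$, so $b$ is superharmonic on a neighborhood of $\overline\Omega$. As $G$ has degree $n+1-k$ and $\tau$ has mass $n+1-\theta$,
\[
b(z)=(\theta-k)\log|z|+O(1)\ \longrightarrow\ +\infty,\qquad z\to\infty.
\]
Hence $b$ attains its minimum over $\overline\Omega$ on $\partial\Omega$. So there are an index $j\notin S$ and a point $w$ such that
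\begin{equation}\label{eq:min}
|w-x_j|=\tfrac13,\qquad b(w)\le b(x).
\end{equation}
Put $\rho:=|x_j-x|$, so that $\rho>10$.

Both $x$ and $w$ belong to $K_1$, where $g_{K_1}$ vanishes. By \eqref{eq:potential},
\[
U^\sigma(x)+U^\tau(x)=(n+1)\log\capa K_1=U^\sigma(w)+U^\tau(w).
\]
In particular these four potentials are finite, and \eqref{eq:min} becomes
\begin{equation}\label{eq:compare}
U^\sigma(w)-U^\sigma(x)\ \le\ \log\frac{|G(x)|}{|G(w)|}.
\end{equation}

\medskip
Next, we bound the left side of \eqref{eq:compare} from below. For $\xi\in\Dc(x,3)$ we have $|x-\xi|\le3$ and $|w-\xi|\geq\rho-10/3\geq2\rho/3$. Therefore
\begin{equation}\label{eq:left}
U^\sigma(w)-U^\sigma(x)\ \geq\ \theta\log\frac{2\rho}{9}.
\end{equation}

\medskip
Then we bound the right side from above, using the identity $F(z)=F'(x_j)(z-x_j)\ell_j(z)$ from \eqref{eq:lagrange}. On the circle $|z-x|=11$ we have $|Q(z)|\geq1$ and $|z-x_j|\le\rho+11\le3\rho$. We also have $|\ell_j(z)|\le e^{11}$ there, by Lemma~\ref{lem-local}~a). The maximum principle for the polynomial $G=F/Q$ gives
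\[
|G(x)|\le3\rho\,e^{11}|F'(x_j)|.
\]
At the point $w$ we have $|\ell_j(w)|\geq1/2$ by Lemma~\ref{lem-local}~b), and $|Q(w)|\le(\rho+11)^k\le(3\rho)^k$. Hence
\[
|G(w)|\geq\frac{|F'(x_j)|}{6\,(3\rho)^k}.
\]
The unknown quantity $|F'(x_j)|$ cancels in the quotient. Since $6e^{11}<30^4<(3\rho)^4$, we obtain
\begin{equation}\label{eq:right}
\log\frac{|G(x)|}{|G(w)|}\ \le\ (k+5)\log(3\rho).
\end{equation}

\medskip
Finally, $3\rho\le(2\rho/9)^5$ for all $\rho\geq10$, because $(20/9)^5>30$. So \eqref{eq:compare}, \eqref{eq:left} and \eqref{eq:right} give
\[
\theta\log\frac{2\rho}9\ \le\ 5(k+5)\log\frac{2\rho}9,
\]
and the logarithm is positive. Thus $\theta\le5(k+5)$.
\end{proof}

We have no control over which design point $x_j$ the minimum principle selects, and $\rho$ may be as large as $\operatorname{diam}(K)/\delta$. The proof works because both sides of \eqref{eq:compare} are of order $\log\rho$. This is why no logarithmic factor appears in the results below.

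\subsection{The order of the critical degree}
We can now describe the Markov factors of $K$ by the quantities \eqref{eq:gamma}.

\begin{thm}\label{th-main}
Let $K\subset\C$ be an infinite compact set. Then
\begin{enumerate}[label={\alph*)}]
\item For every $\delta>0$,
\begin{equation}\label{eq:main}
\frac1{5\,N(\delta)}\ \le\ \gamma(\delta)\ \le\ 6\,\Theta(\delta)\ \le\ \frac{1800}{N(\delta)}.
\end{equation}
\item $M_m\le L_n\le M_n$ whenever $m\geq1$ and $n\geq9000\,m$.
\end{enumerate}
\end{thm}

\begin{proof}
\begin{enumerate}[label={\alph*)}]
\item We take $\delta=1$, write $N:=N(1)$, and prove the inequalities from left to right.

Since $M_N>1$, there is $p\in\Pol_N$ with $\|p'\|_K>\|p\|_K$. Normalize it by $\|p\|_{K_2}=1$. Cauchy's estimate gives $\|p'\|_K\le1/2$, so $\|p\|_K<1/2$. For $x\in K$, the function $f(u):=p(x+2u)$ has modulus at most $1$ on the unit disc, and $|f(0)|<1/2$. By the Schwarz--Pick lemma,
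\[
|f(u)|\le\frac{|f(0)|+|u|}{1+|f(0)||u|}\le\frac45,\qquad|u|\le\frac12.
\]
Thus $\|p\|_{K_1}\le4/5$. Now \eqref{eq:BW} for the set $K_1$ gives $1\le\frac45e^{N\gamma(1)}$, that is, $N\gamma(1)\geq\log(5/4)>1/5$.

For the second inequality, let $z\in K_2$ and choose $x\in K$ with $|z-x|\le2$. The measure $\nu_{K_1}$ lives on $\partial K_1$, whose points are at distance at least $1$ from $x$. So \eqref{eq:poisson} and \eqref{eq:mean} give
\[
g_{K_1}(z)\le5\,m_{K_1}(x,3)\le5\log3\cdot\nu_{K_1}(\Dc(x,3))\le6\,\Theta(1).
\]

The third inequality is clear if $N=1$, because $\Theta\le1$. Otherwise let $n:=N-1$. Then $L_n\le M_n\le1$, and Theorem~\ref{th-design} gives $\Theta(1)\le300/N$.

\item We already know that $L_n\le M_n$. Let $\delta:=1/L_n$. By a) and Theorem~\ref{th-design},
\[
\frac1{5N(\delta)}\le6\,\Theta(\delta)\le\frac{1800}{n+1}.
\]
Hence $N(\delta)\geq(n+1)/9000>m$, and \eqref{eq:inverse} gives $M_m\le1/\delta=L_n$.\qedhere
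\end{enumerate}
\end{proof}

In terms of the Markov factors, part a) says that
\[
M_n\le\frac1\delta\quad\text{if}\quad n<\frac1{30\,\Theta(\delta)},\qquad\qquad
M_n>\frac1\delta\quad\text{if}\quad n\geq\frac{300}{\Theta(\delta)}.
\]
So the sequence $(M_n)$ is determined by the function $\Theta$, up to an absolute factor in the degree. Part b) says that, up to such a factor, Markov's inequality can be tested on the $n+1$ Lagrange polynomials of a D-optimal design and their derivatives.

\section{Recovering the Green function}\label{sec:green}

Theorem~\ref{th-main} concerns the neighborhoods $K_\delta$, one scale at a time. We return to $K$ by summing over dyadic scales. In this section $C_0:=2600$.

\subsection{The modulus of continuity}
No growth assumption on the Markov factors is needed for the following result.

\begin{thm}\label{th-green}
Let $K\subset\C$ be an infinite compact set. Then
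\begin{enumerate}[label={\alph*)}]
\item For every $t>0$, with values in $[0,\infty]$,
\begin{equation}\label{eq:green}
\sup_{n\geq1}\frac{\log^+(tM_n)}{n}\ \le\ \omega(t)\ \le\ C_0\int_0^t\frac{ds}{s\,N(s)}\ =\ C_0\sum_{n\geq1}\frac{\log^+(tM_n)}{n(n+1)}.
\end{equation}
\item Let $\varphi:(0,1]\to(0,\infty)$ satisfy $\int_0^t\varphi(s)\,ds/s=O(\varphi(t))$ as $t\to0$. Then $\omega(t)=O(\varphi(t))$ if and only if $1/N(t)=O(\varphi(t))$.
\end{enumerate}
\end{thm}

\begin{proof}
\begin{enumerate}[label={\alph*)}]
\item The first inequality is \eqref{eq:easy}. For the second, let $p\in\Pol_n$. By \eqref{eq:BW} and \eqref{eq:main},
\[
\|p\|_{K_{2\delta}}\le e^{n\gamma(\delta)}\|p\|_{K_\delta}\le e^{1800\,n/N(\delta)}\|p\|_{K_\delta},\qquad\delta>0.
\]
We use this for $\delta=t/2,\dots,t/2^q$ and obtain
\begin{equation}\label{eq:telescope}
\|p\|_{K_t}\le\exp\Big(1800\,n\sum_{k=1}^q\frac1{N(2^{-k}t)}\Big)\,\|p\|_{K_{2^{-q}t}}.
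\end{equation}
As $q\to\infty$, the last norm tends to $\|p\|_K$. Since $1/N$ is nondecreasing, the definition of $g_K$ gives
\[
\omega(t)\le1800\sum_{k\geq1}\frac1{N(2^{-k}t)}
\le\frac{1800}{\log2}\sum_{k\geq1}\int_{2^{-k}t}^{2^{1-k}t}\frac{ds}{s\,N(s)}
\le C_0\int_0^t\frac{ds}{s\,N(s)}.
\]
Finally, \eqref{eq:inverse} shows that
\[
\frac1{N(s)}=\sum_{n\geq N(s)}\frac1{n(n+1)}=\sum_{n\geq1}\frac{\mathbf 1_{\{s>1/M_n\}}}{n(n+1)}.
\]
Integrating against $ds/s$ over $(0,t)$ gives the equality in \eqref{eq:green}.

\item The ``if'' part follows from a). For the converse, $g_{K_t}\le g_K$ implies $\gamma(t)\le\omega(2t)\le2\omega(t)$. Hence $1/N(t)\le10\,\omega(t)$ by \eqref{eq:main}.\qedhere
\end{enumerate}
\end{proof}

In particular, $K$ is regular as soon as $\sum_n n^{-2}\log^+M_n<\infty$. Indeed, the series in \eqref{eq:green} then tends to $0$ with $t$ by dominated convergence, and \eqref{eq:blocki} applies.

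\subsection{The sharp H\"older exponent}
We now specialize to polynomial growth.

\begin{thm}\label{th-holder}
Let $K\subset\C$ be an infinite compact set and let $r\geq1$. Then
\begin{enumerate}[label={\alph*)}]
\item Markov's inequality with exponent $r$ holds on $K$ if and only if $g_K$ is H\"older continuous with exponent $1/r$. More precisely, \eqref{eq:markov} implies
\begin{equation}\label{eq:sharp}
|g_K(z)-g_K(z')|\le C_0\,r\,\big(M|z-z'|\big)^{1/r},\qquad z,z'\in\C.
\end{equation}
\item If \eqref{eq:markov} holds and $B:=(eC_0)^rM$, then $\capa K\geq1/B$, and
\begin{equation}\label{eq:vmarkov}
\|p^{(k)}\|_K\le B^k\,\frac{n^{rk}}{(k!)^{r-1}}\,\|p\|_K,\qquad p\in\Pol_n,\quad n,k\geq1.
\end{equation}
\item $M_n\asymp n^r$ as $n\to\infty$ if and only if $\omega(t)\asymp t^{1/r}$ as $t\to0$.
\end{enumerate}
\end{thm}

\begin{proof}
\begin{enumerate}[label={\alph*)}]
\item The ``if'' part follows from \eqref{eq:easy}. Conversely, assume \eqref{eq:markov}. Then $1<sM_{N(s)}\le sM\,N(s)^r$, so $1/N(s)\le(Ms)^{1/r}$ for all $s>0$. By \eqref{eq:green},
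\begin{equation}\label{eq:omega}
\omega(t)\le C_0\int_0^t(Ms)^{1/r}\,\frac{ds}s=C_0\,r\,(Mt)^{1/r},\qquad t>0.
\end{equation}
Together with \eqref{eq:blocki}, this gives \eqref{eq:sharp}.

\item Both conclusions follow from \eqref{eq:omega} in the standard way, cf.\ \cite{BB14}. Take $t:=M^{-1}(k/(C_0n))^r$, so that $n\omega(t)\le rk$. Cauchy's estimate gives
\[
\|p^{(k)}\|_K\le k!\,t^{-k}e^{n\omega(t)}\|p\|_K\le k!\,B^k(n/k)^{rk}\|p\|_K,
\]
and \eqref{eq:vmarkov} follows because $k^k\geq k!$.

For the capacity, take $t:=M^{-1}C_0^{-r}$, so that $\omega(t)\le r$, and fix $x\in K$. If $p\in\Pol_n$ and $\|p\|_K\le1$, then $|p|\le e^{nr}$ on $\Dc(x,t)$. Hence $g_K(z)\le r+\log^+(|z-x|/t)$. The set $K$ is regular by a). Letting $z\to\infty$ in \eqref{eq:potential}, we get $\capa K\geq te^{-r}=1/B$.

\item The upper bounds are equivalent by a), so only the lower bounds need proof. Suppose that $M_n\geq c\,n^r$ for all $n$. With $n:=\lceil(e/(ct))^{1/r}\rceil$ we have $tM_n\geq e$, and \eqref{eq:green} gives $\omega(t)\geq1/n\asymp t^{1/r}$ as $t\to0$.

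Conversely, suppose that $c_1t^{1/r}\le\omega(t)\le c_2t^{1/r}$ for $0<t\le t_0$. Fix an integer $q\geq1$ with $c_22^{-q/r}\le c_1/2$. From \eqref{eq:telescope} and the monotonicity of $N$ we obtain
\[
\frac{c_1}2\,t^{1/r}\le\omega(t)-\omega(2^{-q}t)\le\frac{1800\,q}{N(t)},\qquad0<t\le t_0.
\]
Thus $N(t)\le c_3t^{-1/r}$, where $c_3:=3600\,q/c_1$. For large $n$ we may take $t:=(c_3/n)^r$. Then $n\geq N(t)$, and \eqref{eq:inverse} gives $M_n>(n/c_3)^r$.\qedhere
\end{enumerate}
\end{proof}

Inequality \eqref{eq:vmarkov} is the V.~Markov inequality of \cite{BB14}, and its case $k=1$ is \eqref{eq:markov} with $B$ in place of $M$. Simply iterating \eqref{eq:markov} gives the bound $M^kn^{rk}$. So on every planar set, the inequality for the first derivative improves itself by the factor $(k!)^{r-1}$, at the cost of replacing $M$ by $B$.

\section{Examples}\label{sec:examples}

The first two examples show why Theorem~\ref{th-main} involves the neighborhoods $K_\delta$ and not $K$ itself. The third gives the exact order of the Markov factors of the Cantor set.

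\subsection{A disc and an isolated point}
Let $K=\Dc(0,1)\cup\{2\}$. The polynomial $z^{n-1}(z-2)$ has norm $3$ on $K$, and its derivative at $2$ equals $2^{n-1}$. Together with Bernstein's inequality on the disc and \eqref{eq:BW}, this gives
\[
\tfrac13\,2^{n-1}\le M_n\le n\,2^{n-1}.
\]
Hence $N(\delta)\asymp\log(1/\delta)$ as $\delta\to0$. In agreement with Theorem~\ref{th-main}, $1/\log(1/\delta)$ is the order of the harmonic measure of the small disc $\Dc(2,\delta)$ in the complement of $K_\delta$. On the other hand, the same polynomials show that $\omega(t)\geq\log2$ for every $t>0$. The modulus $\omega$ does not tend to zero, and the series in \eqref{eq:green} diverges.

\subsection{Lemniscates with small components}
Even for regular sets, $\gamma$ cannot be replaced by $\omega$ in \eqref{eq:main}. Let $m\geq2$ be an integer, let $0<\eta\le1/2$, and consider
\[
K=\{z\in\C:|z^m-1|\le\eta\}.
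\]
This set contains the $m$-th roots of unity and lies in $\Dc(0,1+1/m)$. Let $p\in\Pol_n$ with $n\le m/(2\pi)$. Every point of the unit circle is within $\pi/m$ of an $m$-th root of unity, so Bernstein's inequality gives $\|p\|_{\Dc(0,1)}\le2\|p\|_K$. Therefore
\[
\|p'\|_K\le2n\,(1+1/m)^n\|p\|_K\le3n\,\|p\|_K\le m\,\|p\|_K,
\]
and $N(1/m)>m/(2\pi)$. Evaluating the polynomial $(z^m-1)/\eta$ at $1+1/m$ gives $\omega(1/m)\geq m^{-1}\log(1/\eta)$. Thus
\[
N(1/m)\,\omega(1/m)\geq\frac1{2\pi}\log\frac1\eta,
\]
which is unbounded as $\eta\to0$. Polynomials of degree below $m/(2\pi)$ do not detect how small the components of $K$ are, whereas $g_K$ does.

\subsection{The middle-thirds Cantor set}
Let $K\subset[0,1]$ be the ternary Cantor set. It is regular and satisfies Markov's inequality \cite{BV93}. For a word $v\in\{0,2\}^k$, let $I_v$ be the corresponding basic interval of length $3^{-k}$. The equilibrium measure $\nu=\nu_K$ is a Gibbs measure \cite{Car85,MV86}. We only use the resulting fact that, for some $A\geq1$ and all words $v,v'$,
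\[
A^{-1}\nu(I_v)\,\nu(I_{v'})\le\nu(I_{vv'})\le A\,\nu(I_v)\,\nu(I_{v'}).
\]
Put $a_k:=\max\{\nu(I_v):v\in\{0,2\}^k\}$. Then $\log(Aa_k)$ is subadditive in $k$ and $\log(a_k/A)$ is superadditive. Hence there is a real number $\alpha$ with
\[
A^{-1}\le3^{k\alpha}a_k\le A,\qquad k\geq1.
\]
We have $0<\alpha<1$, because $\nu$ has no atoms and $a_k\geq2^{-k}$.

A disc of radius $3^{-k}$ meets at most two intervals of generation $k$, and it contains $I_v$ if its center lies in $I_v$. So $\sup_{x\in K}\nu(\Dc(x,t))\asymp t^\alpha$ as $t\to0$. By \eqref{eq:mean} and \eqref{eq:poisson},
\[
\log2\cdot\sup_{x\in K}\nu(\Dc(x,t))\ \le\ \omega(2t)\ \le\ 5\sup_{x\in K}\int_0^{3t}\nu(\Dc(x,s))\,\frac{ds}s,
\]
and therefore $\omega(t)\asymp t^\alpha$. Theorem~\ref{th-holder}~c) now gives
\[
M_n\asymp n^{1/\alpha}.
\]
The number $\alpha$ is the best H\"older exponent of the Green function of the Cantor set, which is estimated numerically in \cite{RR08}.

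\end{document}
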